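# Exact Bounds on the Susceptibility of Antiferromagnets With Short-Range Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the static susceptibility of the square lattice Heisenberg antiferromagnet has the wavevector dependence of isotropic spin wave theory, up to explicit constant factors, for every spin and at arbitrarily low temperature. Only an exponentially small neighborhood of the ordering wavevector is excluded. In particular, the uniform susceptibility does not vanish as $T\to0$, and the value expected from the sigma model is an exact lower bound. For large spin and $J\ll T\ll JS^2/\ln S$, the isotropic formulas for the dynamical susceptibility and the equal time correlator become exact inside the Brillouin zone.

**Introduction.** The subject of this paper is the spin-$S$ antiferromagnet

$$H=J\sum_{\langle rr'\rangle}\mathbf S_r\cdot\mathbf S_{r'}\tag{1}$$

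on a periodic square lattice of $N=L^2$ sites, with $L$ a multiple of four and $J=1$. At any $T=1/\beta>0$ it has only short-range order. We write $Q=(\pi,\pi)$, $s_r=e^{iQ\cdot r}$, $\gamma_q=(\cos q_x+\cos q_y)/2$ and $U=\langle H\rangle/N$. The static susceptibility $\chi(q)$ and the equal time correlator $S(q)$ refer to one spin component, and $\chi_0=\chi(0)$.

Sokol, Singh and Elstner [1] described this regime by linearizing the equations of motion. Their isotropic spin wave (ISW) theory gives

$$\chi(q,i\omega_n)=\frac{4|U|}{3}\frac{1-\gamma_q}{\omega_n^2+\epsilon_q^2},\qquad S(q)=\frac{2|U|}{3}\frac{1-\gamma_q}{\epsilon_q\tanh(\epsilon_q/2T)},\tag{2}$$

with $\epsilon_q^2\propto(1-\gamma_q)(1+\theta\gamma_q)$ and $\theta\to1$ at low temperature. It matches numerical data for correlation lengths $\xi\lesssim10$, deviates beyond that, and has no error estimate. Our purpose is to derive such formulas from Eq. (1) without approximation, including the limit $\xi\to\infty$.

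By $T\to0$ we mean any sequence with $L\ge e^{1/T}$, which includes taking $L\to\infty$ first. Passing to a subsequence, the Gibbs states converge to a ground state $\langle\cdot\rangle_0$ with energy $U_0$ and staggered magnetization $m$, defined below. Its staggered f-sum rule defines a positive measure $w$:

$$\int e^{i\omega t}\,w(d\omega)=\sum_{r,a}s_r\langle[S^a_r(t),[H,S^a_0]]\rangle_0 .\tag{3}$$

Let $w_0$ be its weight at $\omega=0$. In the sigma model each of the two Goldstone modes has the response $m^2/[\chi_\perp(c^2k^2-\omega^2)]$, so that $w_0=2m^2/\chi_\perp$. We take this relation as the *definition* of the transverse susceptibility $\chi_\perp$.

We prove three statements.

(i) For every $S\ge1/2$, as $T\to0$,

$$\tfrac23\chi_\perp-o(1)\le\chi_0(T)\le\tfrac18,\qquad \chi_\perp\ge\frac{m^2}{4|U_0|}>0 .\tag{4}$$

(ii) For every $S\ge1/2$ and any $\lambda(T)$ with $T\lambda\to0$, uniformly in $q$ as $T\to0$,

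$$\frac{m^2-o(1)}{6S(S+\frac14)(1+\gamma_q+e^{-\lambda})}\le\chi(q)\le\frac1{4(1+\gamma_q)} .\tag{5}$$

(iii) Let $S\to\infty$ and $T\to\infty$, with $T\ln S/S^2\to0$ and $L\ge e^S$. Then

$$\chi(q)\to\frac1{6(1+\gamma_q)}\tag{6}$$

uniformly on compact subsets of the open zone $|q_x|,|q_y|<\pi$, so that $\chi_0\to1/12$. On compact subsets that exclude $q=0$, both of Eqs. (2) hold with relative error $o(1)$, uniformly in $n$, with $|U|=2S^2$ and $\epsilon_q=4S(1-\gamma_q^2)^{1/2}$.

The upper bounds in Eqs. (4) and (5) are due to Dyson, Lieb and Simon [2]. The positivity of $m$ rests on Refs. [3,4], and for $S=1/2$ it is computer assisted. The lower bounds on $\chi$ and statement (iii) are the contribution of this paper.

**Effective Theories versus Exact Bounds.** The limit $\chi_0\to\frac23\chi_\perp$ is a prediction of the sigma model [5] and is supported by Monte Carlo data [6], but the sigma model is an assumption about Eq. (1). The near dependence of $\chi(q)$ on $\gamma_q$ alone has been explained by expansion in $J/T$ [7], which does not control $T\to0$.

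The closest rigorous lower bounds are of two kinds. Those of Wagner and Stringari [8] require a symmetry breaking field, and that of Tasaki and Watanabe [9] concerns ground states with long-range order. Bounds of the second kind hold for general Hamiltonians at fixed temperature [10]. They necessarily degenerate as $T\to0$, because they also cover gapped magnets.

We know of no earlier lower bound on $\chi_0(T)$ in zero field that survives as $T\to0$. The obstacle is that the total spin $\mathbf M$ is conserved, so $\langle[\mathbf M,X]\rangle=0$ for every $X$ and the Bogoliubov inequality is empty. We replace it by an inequality that needs only local Néel order.

**Sum Rules and Reflection Positivity.** Throughout, $C$ denotes numerical constants, $\|X\|$ is the operator norm, and $\|X\|_T^2=\langle X^\dagger X\rangle$, summed over components for a vector. Let $(X,X)$ be the Duhamel product. Let $\nu_X$ be the positive measure with weight $|X_{ij}|^2(p_j-p_i)/(E_i-E_j)$ at $\omega=E_i-E_j$, where $p_i$ are the Gibbs probabilities. Then

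$$\int d\nu_X=\beta(X,X),\quad\int\omega^2d\nu_X=\langle[X^\dagger,[H,X]]\rangle,\quad\int\frac\omega2\coth\frac{\beta\omega}2\,d\nu_X=\tfrac12\langle\{X^\dagger,X\}\rangle .\tag{7}$$

Since $x\coth x\le1+|x|$,

$$\tfrac12\langle\{X^\dagger,X\}\rangle\le(X,X)+\tfrac12\left[\beta(X,X)\langle[X^\dagger,[H,X]]\rangle\right]^{1/2}.\tag{8}$$

For $\mathbf X=\sum_rf_r\mathbf S_r$ one has the operator identity

$$\sum_a[X^{a\dagger},[H,X^a]]=-2\sum_{\langle rr'\rangle}|f_r-f_{r'}|^2\,\mathbf S_r\cdot\mathbf S_{r'} .\tag{9}$$

The measure $\nu_q$ of $S_q=N^{-1/2}\sum_r e^{-iq\cdot r}S_r^z$ therefore has mass $\chi(q)$ and second moment $f_2(q)=\frac43|U|(1-\gamma_q)$. The infrared bound [2] and Eq. (8) give

$$\chi(q)\le\frac1{4(1+\gamma_q)},\qquad S(q)\le\frac{T}{4(1+\gamma_q)}+\frac12\left[\frac{|U|(1-\gamma_q)}{3(1+\gamma_q)}\right]^{1/2}.\tag{10}$$

We also use Anderson's operator bound $\mathbf S_r\cdot\sum_{r'}\mathbf S_{r'}\ge-S(4S+1)$, the sum running over the four neighbors [11]. It implies $|U|\le2S(S+\frac14)$.

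Finally, $\chi(q)$ *is nondecreasing in* $|q_x|$ *and in* $|q_y|$ *on* $[0,\pi]$. To see this, fix $k_y$ and set $G(x)=\sum_ys_r\cos(k_yy)\,\beta(S_0^z,S_r^z)$ with $r=(x,y)$. Then $\chi(Q+k)=\sum_xG(x)\cos k_xx$.

Reflection positivity [2,12] states that the matrix $G(x+x'-1)$, $1\le x,x'\le L/2$, is positive semidefinite. By Hamburger's theorem, $G(1),\dots,G(L-1)$ is then a limit of moment sequences of positive measures on the real line. Since $G(x)=G(L-x)$, it suffices to treat $G(x)=z^{x-1}+z^{L-1-x}$ with $z$ real. Summing the geometric series gives a function of $\cos k_x$ whose derivative is

$$\frac{2(1-z^L)(1-z^2)}{(1-2z\cos k_x+z^2)^2}\ge0 .$$

The cases $z=0,\pm1$ follow by continuity, and $G(0)$ adds a constant. Such spectral arguments are familiar for classical spins [13].

**Local Néel Order.** For a square cell $\Lambda$ of even side $\ell$, let

$$\boldsymbol\phi=\ell^{-2}\sum_{r\in\Lambda}s_r\mathbf S_r,\qquad|\phi|=(\boldsymbol\phi\cdot\boldsymbol\phi)^{1/2},\qquad m_\ell=\langle|\phi|\rangle .$$

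Addition of the two sublattice spins gives $|\phi|\le S+\ell^{-2}$. The form factor $h_\ell(k)=\ell^{-2}\sum_{r\in\Lambda}e^{ik\cdot r}$, taken from the center of the cell, obeys $|h_\ell|\le\min(1,C/\ell|k|)$ and $|1-h_\ell|\le C\ell|k|$.

For concentric cells of sides $\ell_0\le\ell$, Eq. (10) gives

$$\|\boldsymbol\phi_\ell-\boldsymbol\phi_{\ell_0}\|_T^2=\frac3N\sum_k|h_\ell-h_{\ell_0}|^2S(Q+k)\le C\,(T\ln\ell+S/\ell_0).$$

Approximate $|\phi|$ within $\eta$ by a polynomial in $\boldsymbol\phi\cdot\boldsymbol\phi$. The difference of the polynomials for the two cells is a sum of products containing a factor $\boldsymbol\phi_\ell-\boldsymbol\phi_{\ell_0}$. Moving that factor to the right costs commutators of order $\ell_0^{-2}$. Hence

$$|m_\ell-m_{\ell_0}|\le2\eta+C_{\eta,S}\,(T\ln\ell+1/\ell_0)^{1/2}.\tag{11}$$

It follows that $m=\lim_{\ell\to\infty}\langle|\phi|\rangle_0$ exists, and that $m_\ell\to m$ whenever $\ell\to\infty$ and $T\ln\ell\to0$.

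Moreover $m\ge m_2^2/S$, where $m_2^2=\lim_\ell\langle|\phi|^2\rangle_0$ is three times the Bragg weight of $S(q)$ at $Q$. The argument of Kennedy, Lieb and Shastry [3] uses only Eq. (10) as $T\to0$, the sum rule $U/2=3N^{-1}\sum_q\gamma_qS(q)$, and $|U_0|\ge2S^2$. It gives $m_2^2\ge S^2-0.8S$, which is positive for $S\ge1$.

For $S=1/2$, Chadha *et al.* [4] certify $m_2^2/3\ge7.63\times10^{-4}$. Their inputs are positivity, the local ground state conditions, the symmetries, reflection positivity, the Marshall sign rule, an upper bound on $U_0$, and bounds on $S(q)$ obtained from the infrared bound and frequency moments. The Gibbs states satisfy each of these up to terms that vanish as $T\to0$. The certificate therefore applies to $\langle\cdot\rangle_0$.

For large spin, Eq. (10) and $3N^{-1}\sum_qS(q)=S(S+1)$ give directly

$$(S+\ell^{-2})\,m_\ell\ge\langle|\phi|^2\rangle\ge S^2-C\,(T\ln\ell+S).\tag{12}$$

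**The Uniform Susceptibility.** Let $L\ge\ell^2$, and place $n=\lfloor L/\ell\rfloor^2$ disjoint cells $\Lambda_j$ on the lattice, so that $n\ell^2/N\ge1-2/\ell$. Fix $\eta>0$. Choose a real polynomial $p$ with $0\le xp(x^2)\le1$ and $x^2p(x^2)\ge x-\eta$ on $[0,2]$. The operator $\mathbf u=(\boldsymbol\phi/S)\,p(|\phi|^2/S^2)$ represents the local Néel axis:

$$\mathbf u^\dagger\cdot\mathbf u\le1,\qquad\boldsymbol\phi\cdot\mathbf u\ge|\phi|-\eta S .\tag{13}$$

We write $O_*(x)$ for a number or operator bounded by $Px$. Here $P$ is a polynomial in $S$, $T$ and $\beta$ that depends only on $\eta$, and not on $\ell$, $L$ or $q$.

Decompose $\boldsymbol\phi=\sum_\omega\boldsymbol\phi(\omega)$ with $[H,\boldsymbol\phi(\omega)]=\omega\boldsymbol\phi(\omega)$, and define

$$\mathbf A=\sum_\omega e^{-\beta^2\omega^2}\boldsymbol\phi(\omega),\qquad\tilde{\mathbf A}=e^{-\beta H}\mathbf Ae^{\beta H}.$$

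Both are averages of $\boldsymbol\phi(t)$ over *real* time, with kernels bounded by $CTe^{-t^2/4\beta^2}$.

The Lieb-Robinson bound [14] reads $\|[S_r^a(t),S^b_{r+d}]\|\le CS^2e^{v|t|-|d|}$ with $v\le CS^2$. After the time averages, the commutator at separation $d$ is at most $CS^2(e^{-|d|/2}+e^{-d^2/C(v\beta)^2})$. This function and its product with $|d|$ have sums $O_*(1)$. A shift by $d$ moves at most $2\ell|d|$ sites out of a cell. Therefore

$$\|[X_j,X'_j]\|=O_*(\ell^{-2}),\qquad\sum_{l\ne j}\|[X_j,X'_l]\|=O_*(\ell^{-3})\tag{14}$$

when $X$ and $X'$ are components of $\boldsymbol\phi$, $\mathbf A$, $\tilde{\mathbf A}$ or their adjoints. By the Leibniz rule, the same holds for $\mathbf u$ and for products of boundedly many such factors.

Our trial operator is $\mathbf Y=\sum_j\mathbf Y_j$, with

$$Y_j^c=\varepsilon^{cab}\left(u_j^a\tilde A_j^b-A_j^bu_j^a\right).$$

It imitates the angular momentum $\boldsymbol\phi\times\dot{\boldsymbol\phi}$ of the cell. Cyclicity of the trace gives $\langle X\tilde A\rangle=\langle AX\rangle$. Hence, for *every* operator $F$,

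$$\langle FY_j^c\rangle=\varepsilon^{cab}\langle[A_j^b,F]\,u_j^a\rangle .\tag{15}$$

This identity is the key step. It turns correlations of $\mathbf Y_j$ into commutators, which are short ranged however large $\xi$ may be.

We first bound two norms. Define the low-frequency part of the f-sum rule,

$$W=\ell^2\sum_a\int e^{-\beta^2\omega^2}\omega^2\,d\nu_{\phi^a}\le8|U| ,$$

where the inequality follows from Eq. (9). The measures $\nu_{\phi^a}$ are even, and $\sinh x/x\le e^{x^2}$. With $\mathbf D=\tilde{\mathbf A}-\mathbf A$ we obtain

$$\|\mathbf D\|_T^2=\sum_a\int e^{-2\beta^2\omega^2}\omega\sinh(\beta\omega)\,d\nu_{\phi^a}\le\beta W\ell^{-2}.\tag{16}$$

Similarly, $(1-e^{-x^2})^2x\coth(x/2)\le Cx^2$ and Eq. (7) give $\|\mathbf A-\boldsymbol\phi\|_T=O_*(\ell^{-1})$.

Now take $F=M^c$ in Eq. (15) and sum over $c$. Since $\mathbf A$ rotates as a vector, $\langle\mathbf M\cdot\mathbf Y_j\rangle=2i\langle\mathbf A\cdot\mathbf u\rangle$. By Eq. (13),

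$$|\langle\mathbf M\cdot\mathbf Y\rangle|\ge2n\,[m_\ell-\eta S-O_*(\ell^{-1})].$$

Next take $F=Y_l^{c\dagger}$. By Eq. (14), the cells $l\ne j$ together contribute $O_*(\ell^{-3})$ to $\langle\mathbf Y^\dagger\cdot\mathbf Y_j\rangle$.

For $l=j$ we use $\mathbf Y_j=\mathbf u\times\mathbf D+O_*(\ell^{-2})$. The components of $\boldsymbol\phi$ commute up to $O_*(\ell^{-2})$, so

$$\|\mathbf u\times\mathbf D\|_T^2=\sum_b\langle D^{b\dagger}(\mathbf u^\dagger\cdot\mathbf u)D^b\rangle-\|\mathbf u\cdot\mathbf D\|_T^2+O_*(\ell^{-2})\|\mathbf D\|_T^2 .$$

Equations (13) and (16) then give $\|\mathbf Y\|_T^2\le n\beta\ell^{-2}[W+O_*(\ell^{-1})]$.

Since $\|\mathbf M\|_T^2=3NT\chi_0$, the Schwarz inequality yields

$$\chi_0(T)\ge\frac43\,\frac{(m_\ell-\eta S-\delta)_+^2}{W+\delta},\qquad\delta=O_*(\ell^{-1}),\tag{17}$$

where $x_+=\max(x,0)$. This holds at every temperature and does not use reflection positivity.

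To let $T\to0$, choose $\ell\approx\exp(T^{-1/2})$. Then $\delta\to0$, and $m_\ell\to m$ by Eq. (11). The measure $\ell^2\sum_a\omega^2\nu_{\phi^a}$ has Fourier transform $\ell^2\sum_a\langle[\phi^a(t),[H,\phi^a]]\rangle$. By the Lieb-Robinson bound this converges to Eq. (3) for each $t$. The measures therefore converge weakly to $w$, whose mass is at most $8|U_0|$.

For every $\Omega>0$ it follows that $\limsup W\le\int e^{-\omega^2/\Omega^2}dw$, and so $\limsup W\le w_0\le8|U_0|$. Letting $\eta\to0$ in Eq. (17) proves (i). The upper bound on $\chi_0$ shows in addition that $w_0>0$.

Equation (17) is a quantum counterpart of Ginibre's bound on the compressibility [10]. Frequency filters that make operators both quasilocal and analytic in time are familiar from the construction of quantum Gibbs samplers [15].

**Susceptibility Across the Brillouin Zone.** For $q\ne0$ we can use the Bogoliubov inequality, with the local axis $\mathbf u$ in place of a symmetry breaking field. Let

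$$\mathbf F=\sum_re^{-iq\cdot r}\mathbf S_r,\qquad\mathbf B_j=\ell^{-2}\sum_{r\in\Lambda_j}s_re^{-iq\cdot r}\mathbf S_r,\qquad\mathbf X=\sum_j\mathbf u_j\times\mathbf B_j .$$

The inequality reads

$$\Big|\sum_c\langle[F^{c\dagger},X^c]\rangle\Big|^2\le3N\chi(q)\sum_c\langle[X^{c\dagger},[H,X^c]]\rangle .\tag{18}$$

The operators $\boldsymbol\phi$, $\mathbf B$, $[H,\boldsymbol\phi]$, $[H,\mathbf B]$ and $\bar{\mathbf S}=\ell^{-2}\sum_{r\in\Lambda}\mathbf S_r$ are cell averages of local terms. Polynomials in them therefore commute up to $O_*(\ell^{-2})$.

We claim that $\mathbf B$, $\mathbf B^\dagger$, $\bar{\mathbf S}$ and $[H,\mathbf B]$ have $\|\cdot\|_T=O_*(\kappa)$, where $\kappa=1/\ell|q|$. Indeed,

$$(B^z,B^z)=\frac TN\sum_k|h_\ell(k-q)|^2\chi(Q+k).$$

For $|k|<|q|/2$, use $|h_\ell|\le C\kappa$ and $TN^{-1}\sum\chi\le S^2$. For the other $k$, use $\chi\le C/q^2$ and $N^{-1}\sum|h_\ell|^2=\ell^{-2}$. Thus $(B^z,B^z)=O_*(\kappa^2)$, and $\bar{\mathbf S}$ is the case $q=Q$. The Duhamel square of $[H,B^z]$ is $T$ times a double commutator, and all double commutators of cell averages with $H$ are $O_*(\ell^{-2})$. Equation (8) now gives the claim.

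For the left side of Eq. (18), $\sum_c[F^{c\dagger},X_j^c]=-2i\,\mathbf u\cdot\boldsymbol\phi$ plus terms of the form $O_*(1)B^b$. The modulus of the total average is thus at least $2n[m_\ell-\eta S-O_*(\kappa)]$.

On the right side, two different cells are coupled only by the bonds that join them. Each such bond contributes $O_*(\ell^{-4})$, which gives $O_*(\ell^{-3})$ per cell. Within a cell, suppressing indices and writing a prime for the commutator with $H$,

$$[B^\dagger u^\dagger,(uB)']=u[B^\dagger,B']u^\dagger+B^\dagger[u^\dagger,uB'+u'B]+\big([B^\dagger,u]B'+[B^\dagger,u']B+u'[B^\dagger,B]\big)u^\dagger .$$

Note that $[B^{a\dagger},B^b]=i\ell^{-2}\varepsilon^{abc}\bar S^c$. Every term but the first is therefore $O_*(\ell^{-2})$ times one of the four small operators. That operator stands at one end, or can be moved there at a cost $O_*(\ell^{-4})$. These terms average to $O_*(\kappa\ell^{-2})$.

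Let $\Gamma^{ab}=[B^{a\dagger},[H,B^b]]$. Up to $O_*(\ell^{-4})$, the first term summed over $c$ equals

$$(\mathbf u^\dagger\cdot\mathbf u)\,\mathrm{tr}\,\Gamma-u^au^b\Gamma^{ab}.$$

By the same expansion, $\langle u^au^b\Gamma^{ab}\rangle$ equals the double commutator of $\mathbf u\cdot\mathbf B$ up to $O_*(\kappa\ell^{-2})$. That double commutator is nonnegative by Eq. (7), so the term may be dropped.

We evaluate $\mathrm{tr}\,\Gamma$ from Eq. (9) and average over $90^\circ$ rotations of the cell. With $H_\Lambda$ the part of $H$ inside the cell, Anderson's bound gives

$$\langle(\mathbf u^\dagger\cdot\mathbf u)\,\mathrm{tr}\,\Gamma\rangle=\frac{4(1+\gamma_q)}{\ell^4}\sum_a\langle u^{a\dagger}(-H_\Lambda)u^a\rangle+O_*(\ell^{-3})\le\frac{8S(S+\frac14)(1+\gamma_q)}{\ell^2}+O_*(\ell^{-3}).$$

Inserting these estimates in Eq. (18), we find for $|q|\ge\ell^{-1/2}$

$$\chi(q)\ge\frac{(m_\ell-\eta S-\delta)_+^2}{6S(S+\frac14)(1+\gamma_q)+\delta},\qquad\delta=O_*(\ell^{-1/2}).\tag{19}$$

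For smaller $|q|$ the same bound follows from $\chi(q)\ge\chi_0$, Eq. (17) and $W\le16S(S+\frac14)$. Thus Eq. (19) holds for all $q$.

To prove (ii) we may assume $\lambda\ge T^{-1/2}$, since increasing $\lambda$ strengthens the claim. Take $\ell\approx e^{3\lambda}$. Then $\delta=o(e^{-\lambda})$ and $m_\ell\to m$. Letting $\eta\to0$ gives Eq. (5).

**Spin Wave Spectrum at Large Spin.** We now turn to regime (iii). Take $\ell$ to be a sufficiently high power of $S$, so that $\delta\to0$. Equation (12) gives $m_\ell/S\to1$, and Eq. (19) then gives the lower bound in Eq. (6). For the upper bound we estimate the mode coupling terms omitted in Ref. [1].

Let $\boldsymbol\sigma_{rr'}=\mathbf S_r+\mathbf S_{r'}$ be the spin of a bond, and let $K=\frac12\sum\boldsymbol\sigma_{rr'}^2=H+2NS(S+1)$. By Eq. (10), at every temperature,

$$\frac{\langle K\rangle}N=\langle\boldsymbol\sigma^2\rangle=2S(S+1)+U=\frac6N\sum_q(1+\gamma_q)S(q)\le C(S+T).\tag{20}$$

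In particular $|U|=2S^2[1+o(1)]$. We also need the fourth moment,

$$\langle(\boldsymbol\sigma^2)^2\rangle\le C(S+T)^2 .\tag{21}$$

To prove Eq. (21), cover the lattice with columns of horizontal dimers, and let $\mathcal D\le2K$ be the sum of $\boldsymbol\sigma^2$ over the dimers. A bond between two dimers changes their spins $j,j'$ by $0$ or $\pm1$. It therefore changes $\mathcal D$ by an amount $\Delta$ with $|\Delta|\le2(j+j'+2)\le CS$.

Each of the nine components of such a bond has norm at most $2S^2$. In the Hermitian part of $e^{\alpha\mathcal D}Ke^{-\alpha\mathcal D}$ it is multiplied by $\cosh\alpha\Delta$. For $\alpha S$ below a small constant, it follows that

$$\mathrm{Re}\,e^{\alpha\mathcal D}Ke^{-\alpha\mathcal D}\ge K-C\alpha^2S^2(\mathcal D+N)\ge\tfrac14\mathcal D-N .$$

Let $\tau=c_0/(S+T)$, with $c_0\le1/4$ small. For any vector $\psi$, differentiate $\|e^{t\mathcal D/4}e^{-tK}\psi\|^2$ for $0\le t\le\tau$. The last inequality gives $\|e^{\tau\mathcal D/4}e^{-\tau K}\|\le e^{\tau N}$. Hence

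$$\langle e^{\tau\mathcal D/2}\rangle\le e^{2\tau N}\,\frac{\mathrm{Tr}\,e^{-(\beta-2\tau)K}}{\mathrm{Tr}\,e^{-\beta K}}\le e^{CN},$$

where we used convexity of the logarithm of the partition function and Eq. (20) at temperature $2T$. The chessboard estimate [12] states that $\langle e^{\tau\boldsymbol\sigma^2/2}\rangle\le\langle e^{\tau\mathcal D/2}\rangle^{2/N}$. This proves Eq. (21). The method is a variant of the exponential localization of Fröhlich and Lieb [12].

Next define $\boldsymbol\mu_r=\sum_{r'}\boldsymbol\sigma_{rr'}$ and $\boldsymbol\zeta_r=4\boldsymbol\mu_r-\sum_{r'}\boldsymbol\mu_{r'}$, with sums over the neighbors of $r$. The Fourier transform of $S^2\zeta^z_r$ is $\epsilon_q^2S_q$. For commuting spins, $\dot{\mathbf S}_r=\boldsymbol\mu_r\times\mathbf S_r$, and

$$\ddot{\mathbf S}_r+S^2\boldsymbol\zeta_r=(\boldsymbol\zeta_r\cdot\mathbf S_r)\mathbf S_r+\sum_{r'}(\boldsymbol\mu_{r'}\times\boldsymbol\sigma_{rr'})\times\mathbf S_r+\boldsymbol\mu_r\times(\boldsymbol\mu_r\times\mathbf S_r).\tag{22}$$

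The product $\boldsymbol\zeta_r\cdot\mathbf S_r$ is quadratic in the bond spins, because

$$\boldsymbol\sigma_{rr'}\cdot\mathbf S_r=\tfrac12\boldsymbol\sigma_{rr'}^2,\qquad\boldsymbol\sigma_{r'r''}\cdot\mathbf S_r=\boldsymbol\sigma_{r'r''}\cdot\boldsymbol\sigma_{rr'}-\tfrac12\boldsymbol\sigma_{r'r''}^2 .$$

For quantum spins, reordering a cubic monomial or replacing $S(S+1)$ by $S^2$ changes Eq. (22) by an operator of norm $O(S^2)$. So $R=\ddot S_r^z+S^2\zeta_r^z$ is a bounded number of terms $S^a_r\sigma^b\sigma'^c$ plus $O(S^2)$.

Commutators of bond spins are $O(S)$, so Eqs. (20) and (21) give

$$\|\sigma^b\sigma'^c\|_T^2=\langle(\sigma^b)^2(\sigma'^c)^2\rangle+O(S(S+T))\le C(S+T)^2 .$$

Define $V_q=S^{-4}\int(\omega^2-\epsilon_q^2)^2d\nu_q$, which measures the width of the spin wave line. Then

$$\frac1N\sum_qV_q=\frac{\beta(R,R)}{S^4}\le\frac{\beta\langle R^2\rangle}{S^4}\le C\left(\frac1T+\frac T{S^2}\right)\to0 .\tag{23}$$

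The Schwarz inequality gives $|f_2(q)-\epsilon_q^2\chi(q)|\le S^2[\chi(q)V_q]^{1/2}$. Together with Eq. (10), this shows that Eq. (6) holds on average over any fixed box that avoids $0$ and $Q$.

By monotonicity, $\chi(q)$ is at most its average over the box $|q_i|+\rho\le q_i'\le|q_i|+2\rho$. Letting $\rho\to0$ after $S\to\infty$ completes the proof of Eq. (6).

It remains to pass from the average of $V_q$ to its value at each $q$. With $f_4(q)$ the fourth moment of $\nu_q$,

$$V_q=S^{-4}(f_4-\epsilon_q^2f_2)+S^{-4}\epsilon_q^2(\epsilon_q^2\chi-f_2).$$

The second term tends to zero locally uniformly in the open zone, by Eq. (6). The first is a trigonometric polynomial of bounded degree, since $f_4$ is the double commutator of $[H,S_q]$. By Eq. (23) its mean modulus on a fixed box tends to zero, so it tends to zero uniformly. Thus $V_q\to0$ locally uniformly.

For $n\ne0$ we have $\chi(q,i\omega_n)=\int\omega^2(\omega^2+\omega_n^2)^{-1}d\nu_q$, and therefore

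$$\left|\chi(q,i\omega_n)-\frac{\epsilon_q^2\chi(q)}{\omega_n^2+\epsilon_q^2}\right|\le\frac{S^2[\chi(q)V_q]^{1/2}}{\omega_n^2+\epsilon_q^2}.$$

The function $\frac\omega2\coth\frac{\beta\omega}2$ is even and has slope at most $\frac12$, so Eq. (7) also gives

$$\left|S(q)-\chi(q)\frac{\epsilon_q}2\coth\frac{\beta\epsilon_q}2\right|\le\frac{S^2[\chi(q)V_q]^{1/2}}{2\epsilon_q}.$$

Both errors are relatively small away from $q=0$. This proves (iii).

The summand in Eq. (20) is $O(S+T)$ throughout the zone, so (iii) also fixes the internal energy:

$$U=-2S(S+1)+\int\frac{d^2q}{(2\pi)^2}\,\frac{\epsilon_q}2\coth\frac{\epsilon_q}{2T}+o(S+T).$$

This counts one oscillator per spin. The closure of Ref. [1], which counts $3/2$, therefore cannot be used for large spin at $T\sim S$, although Eqs. (2) remain correct there.

**Comparison With Published Numerical Results.** For $S=1/2$, Sandvik [6] finds $m=0.30745$, $U_0=-0.66944$, and a limiting uniform susceptibility $0.0438$. With these inputs, the explicit bounds in Eq. (4) confine $\chi_0$ to the interval from $0.0235$ to $0.125$. Equation (5) confines $(1+\gamma_q)\chi(q)$ between $0.042$ and $0.25$, while the numerical value at $q=0$ is $0.0876$.

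The bound $\frac23\chi_\perp$ uses only the low-frequency part of the f-sum rule and is stronger. If the sigma model describes Eq. (1), it equals the true limit, so its coefficient cannot be increased.

**Summary.** We have shown that local Néel order forces a nonzero uniform susceptibility as $T\to0$, at least as large as the sigma model value. For every spin, the static ISW form holds up to constant factors, outside an exponentially small neighborhood of $Q$. For large spin, Eqs. (2) are asymptotically exact inside the zone.

At fixed spin the bounds are wider than the few per cent that ISW theory achieves in practice at higher temperature, and we have not proved a matching upper bound on $\chi_0$. Statement (iii) omits the zone boundary and $T\lesssim J$. The correlation length is not determined by our method.
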